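\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hs}{\mathfrak{hs}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sq}{\mathsf{q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Higher-Spin Algebras in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
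The charges of conserved currents in four-dimensional conformal field theory
are labelled by conformal Killing tensors and their mixed-symmetry analogues.
We classify the simple complex Lie algebras that such charges can form,
allowing arbitrary finite multiplicities and any bounded difference between
the two Lorentz spins. Each infinite-dimensional one is either a linear,
orthogonal or symplectic reduction of a matrix algebra over the Weyl algebra,
or the Poisson algebra of one coadjoint orbit. Neither associativity nor
unitarity is assumed. As a special case we settle the classification of
higher-spin algebras in $AdS_5$, left open by Boulanger, Ponomarev, Skvortsov
and Taronna. The results hold for $\mathfrak{sl}_n$ with any $n\ge4$.
\end{abstract}
\maketitle

\section{Introduction}

Free massless fields have many more symmetries than the conformal group
provides. Every conformal Killing tensor on flat space, for example, is the
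symbol of a symmetry of the Laplacian \cite{Eastwood}. The resulting Lie
algebras also serve as gauge algebras for massless fields in anti-de Sitter
space. A basic question, going back to Fradkin and Vasiliev \cite{FV}, is
whether the Jacobi identity allows any others.

In four dimensions the complexified conformal algebra is
$\g=\mathfrak{sl}(W)$, where $W=\C^4$ is twistor space. A conserved current
with $a+1$ unprimed and $b+1$ primed symmetric spinor indices gives one charge
for each conformal Killing spinor with $a$ unprimed and $b$ primed indices.
Prolongation of the Killing spinor equation \cite{PR,CSS} identifies its
solutions with the trace-free tensors
\[
V_{a,b}\subset S^aW\otimes S^bW^*.
\]
When $a=b$ these are the conformal Killing tensors of rank $a$, and the current
is a symmetric tensor of spin $a+1$. Otherwise it has \emph{mixed symmetry}.
From now on we allow $W=\C^n$ for any $n\ge4$.

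\begin{definition}\label{Def:HS}
A \emph{higher-spin algebra} is a complex Lie algebra $L$ with a subalgebra
$\g=\mathfrak{sl}(W)$ under whose adjoint action
\[
L=\bigoplus_{a,b\ge0}V_{a,b}\otimes M_{a,b},
\]
where each multiplicity space $M_{a,b}$ is finite-dimensional, and $|a-b|$ is
bounded on the nonzero summands. Isomorphisms are required to be the identity
on $\g$. We write $L'$ for the subalgebra generated by the summands with
$(a,b)\ne(0,0)$. The \emph{core} of $L$ is the quotient of $L'$ by its centre.
\end{definition}

The standard examples come from the Weyl algebra $\WW$ on $W\oplus W^*$. It is
graded by the eigenvalues of $\operatorname{ad}H$, where $H$ is the symmetrised
Euler operator. Let $F\ne0$ be a finite-dimensional vector space, and let
$x\in\End F$ be diagonalisable with eigenvalues differing by integers. Grade
$\End F$ by the eigenvalues of $\operatorname{ad}x$, and form the associative
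algebra
\begin{equation}\label{Eqn:A}
\cA(F,x)=\Big(\bigoplus_{q\in\mathbb Z}\WW_q\otimes(\End F)_q\Big)
\Big/(H\otimes1-1\otimes x).
\end{equation}
With the commutator it is a higher-spin algebra, whose core we call $\hs(F,x)$.
Suppose that $*$ is the adjoint for a non-degenerate symmetric or skew form on
$F$, and that $x^*=-x$. Then $\cA(F,x)$ inherits an anti-involution, and we
write $\hs(F,x,*)$ for the core of its skew part. Finally, $\hs(\infty)$ is the
Poisson algebra of regular functions on the coadjoint orbit $SL_n/GL_{n-1}$,
modulo constants.

These constructions are known. For $\dim F=1$ one obtains the one-parameter
family $\hs(\lambda)=\hs(\C,\lambda)$ of \cite{FL,FG,BS,JM}, whose classical
limit is $\hs(\infty)$. Its finite-dimensional truncations appear in
\cite{MMMT}. Matrix extensions and their orthogonal and symplectic reductions
are due to Konstein and Vasiliev \cite{KV,Vasiliev}.

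Much less is known in the converse direction. The closest work is that of
Boulanger, Ponomarev, Skvortsov and Taronna \cite{BPST}. They assume a
non-degenerate invariant form and symmetric generators of multiplicity at most
one. They prove uniqueness in $AdS_4$ and, after a simplifying assumption on
traces, in $AdS_D$ for $D\ge7$. For $AdS_5$, whose isometry algebra is our
$\mathfrak{sl}_4$, they point to the family $\hs(\lambda)$ and state that they
have no exhaustive classification. In field theory, Alba and Diab \cite{AD}
extended the theorem of Maldacena and Zhiboedov \cite{MZ} to four dimensions,
for unitary theories with one stress tensor and a symmetric higher-spin
current. For mixed-symmetry currents they appeal to the expectation that every
higher-spin algebra comes from an associative one. In Lie theory, associative
coordinates are known to exist for root graded algebras \cite{BM} and for some
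other fixed finite sets of constituents \cite{BY}.

We prove that the constructions above give everything.

\begin{theorem}[Theorems \ref{Thm:Ex} and \ref{Thm:Uni}]\label{Thm:Main}
Let $n\ge4$. The infinite-dimensional simple higher-spin algebras are exactly
\[
\hs(F,x),\qquad \hs(F,x,*)\qquad\text{and}\qquad\hs(\infty),
\]
where in the first two cases
\begin{equation}\label{Eqn:WW}
\text{no eigenvalue of $x$ is of the form $\pm(\tfrac n2+i)$ with
$i\in\{1,2,3,\dots\}$.}
\end{equation}
\end{theorem}

\begin{theorem}[Theorem \ref{Thm:Fin}]\label{Thm:MainFin}
Let $n\ge4$. The finite-dimensional simple higher-spin algebras are exactly
$\mathfrak{sl}(E)$, where $E$ is a non-trivial finite sum of modules $S^iW$
with $i\ge0$, and $\mathfrak{sp}(W\oplus W^*\oplus\C^{2j})$ with $j\ge0$.
\end{theorem}

Under the hypotheses of \cite{BPST}, simplicity of the core is automatic.

\begin{corollary}[Corollary \ref{Cor:One}]
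Suppose that a higher-spin algebra $L$ has a non-degenerate invariant bilinear
form and $\dim M_{1,1}=1$. Then its core is simple. If $L$ has no
mixed-symmetry generators, then its core is $\hs(\lambda)$, $\hs(\infty)$,
$\mathfrak{sl}(S^iW)$, the orthogonal algebra $\hs(\C,0,*)$ or the symplectic
algebra $\hs(\C^2,0,*)$.
\end{corollary}

Our method is to let $L$ act on its own components of very high spin. There the
Jacobi identity becomes an elementary functional equation on integer matrices,
which we solve with all trace terms included. We then find one generator of
high spin whose action supplies operators that raise the spin and measure the
parameter $\lambda$. These operators produce the space $F$. The use of one
higher-spin charge to control all currents is in the spirit of \cite{MZ}.

We do not treat superalgebras or real forms. The bound on $|a-b|$ cannot be
dropped from Theorem \ref{Thm:Main}, as the Lie algebra of polynomial vector
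fields on $W$ shows.

The paper is organised as follows. Section \ref{Sec:Bg} encodes equivariant
brackets by polynomials in one variable, and Section \ref{Sec:Jac} solves the
Jacobi identity in these terms. Section \ref{Sec:Ex} shows that the listed
algebras are simple. Section \ref{Sec:Fin} treats finite-dimensional algebras
and excludes those of Cartan type. Section \ref{Sec:Uni} completes the proof of
Theorem \ref{Thm:Main}, and Section \ref{Sec:App} returns to four dimensions.

\section{Background}\label{Sec:Bg}

A \emph{type} is a pair $\alpha=(a,b)$ of non-negative integers. It has
\emph{charge} $q_\alpha=a-b$ and \emph{level} $|\alpha|=\min(a,b)$. We put
\[
\kappa_\alpha=\tfrac12(a+b+n),\qquad \alpha+l=(a+l,b+l)\quad(l\in\mathbb Z).
\]
Throughout, $\alpha=(a,b)$, $\beta=(a',b')$ and $G=GL(W)$. The coefficient of
$y^j$ in a polynomial $\phi$ is written $\phi_j$.

\subsection{Invariant forms}

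Let $\cS=S(W\oplus W^*)$, let $\sh\in W\otimes W^*$ be the identity, and let
$\Delta\colon\cS\to\cS$ be the trace operator. Then
$\cS=\bigoplus_\alpha\C[\sh]\otimes V_\alpha$. In each bidegree the projection
onto $V_\alpha$ has the form $\sum_jc_j\sh^j\Delta^j$. The module $V_\alpha$ is
irreducible, has dual $V_{b,a}$, and is spanned by the elements $s^a\bar s^b$
with $s\in W$, $\bar s\in W^*$ and $\langle s,\bar s\rangle=0$.

Fix types $\alpha_i=(a_i,b_i)$ for $1\le i\le p$, where $p\le4$. A \emph{table}
is a $p\times p$ matrix $e$ of non-negative integers with zero diagonal, row
sums $a_i$ and column sums $b_j$. We use the fundamental theorems of invariant
theory \cite{Weyl}. Since $p\le n$, they show that a $G$-invariant form on
$\bigotimes_iV_{\alpha_i}$, evaluated on $f_i=s_i^{a_i}\bar s_i^{b_i}$, equals
\[
\prod_ia_i!\,b_i!\;\sum_eX(e)\prod_{i\ne j}
\frac{\langle s_i,\bar s_j\rangle^{e_{ij}}}{e_{ij}!}
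\]
for a unique function $X$ on tables, and that every $X$ occurs. We call $X$ the
\emph{weight} of the form. In other words, the form is the sum over all
matchings of the vectors with the covectors, each counted with the factor $X$.

For $p=3<n$ no determinants are available, so every $\g$-invariant form is
$G$-invariant. Hence $G$ acts by automorphisms on every higher-spin algebra.

\begin{lemma}\label{Lem:Channel}
Let $p=4$. If an invariant form factors through an equivariant map
$V_{\alpha_1}\otimes V_{\alpha_2}\to V_\epsilon$ for some type $\epsilon$, then
its weight depends only on $e_{12},e_{21},e_{34},e_{43}$.
\end{lemma}

\begin{proof}
Let $C_{ij}(f_1,f_2)\in\cS$ be obtained by contracting $i$ vectors of $f_1$
with covectors of $f_2$, contracting $j$ covectors of $f_1$ with vectors of
$f_2$, and multiplying. By the case $p=3$, the form is a linear combination of
complete contractions of the trace-free part of $C_{ij}(f_1,f_2)$ with
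$C_{kl}(f_3,f_4)$. For this pairing $\sh$ is adjoint to $\Delta$, and
$\Delta C_{ij}$ is a combination of $C_{i+1,j}$ and $C_{i,j+1}$. So the form is
a linear combination of complete contractions of $C_{ij}(f_1,f_2)$ with
$C_{kl}(f_3,f_4)$. The weight of such a term is constant on the tables with
$(e_{12},e_{21},e_{34},e_{43})=(i,j,k,l)$ and is zero elsewhere.
\end{proof}

\subsection{The Weyl algebra}

The algebra $\WW$ is generated by the commutative subspaces $W$ and $W^*$,
with $[\bar s,s]=\langle s,\bar s\rangle$. For dual bases $s_i,\bar s_i$ we put
$H=\frac12\sum_i(s_i\bar s_i+\bar s_is_i)$. The elements $s^a\bar s^b$ embed
$V_\alpha$ in $\WW_{q_\alpha}$, and $\g=V_{1,1}$ acts on $\WW$ by commutators.
Define an operator $y$ on $\WW$ by
\[
y(u)=\tfrac12(Hu+uH).
\]
As $\operatorname{gr}\WW=\cS$, we have
$\WW=\bigoplus_\alpha\C[y]\otimes V_\alpha$. For $u\in\WW_q$ and
$u'\in\WW_{q'}$,
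\begin{equation}\label{Eqn:Shift}
y(u)\,u'=(y+q'/2)(uu'),\qquad u\,y(u')=(y-q/2)(uu').
\end{equation}
Let $\tau$ be the anti-involution with $\tau s=s$ and $\tau\bar s=-\bar s$. It
anticommutes with $y$ and equals $(-1)^b$ on $V_\alpha$.

\begin{lemma}\label{Lem:Wick}
Every function of $w(e)=\sum_{i>j}e_{ij}$ is the weight of a form
$\ell(f_1\cdots f_p)$, where $\ell$ is a $G$-invariant functional on $\WW$.
\end{lemma}

\begin{proof}
Let $c\in\C$. On a word in $W\cup W^*$, define $\ell_c$ by Wick's rule. That
is, sum over all matchings, where a pair contributes $c\langle s,\bar s\rangle$
if $s$ stands to the left of $\bar s$, and $(c+1)\langle s,\bar s\rangle$
otherwise. This respects the relations of $\WW$. The resulting weight is
$c^{N-w}(c+1)^w$ with $N=\sum a_i$. As $c$ varies, these span all functions of
$w$.
\end{proof}

\subsection{Structure maps}

A type $\delta$ occurring in $V_\alpha\otimes V_\beta$ has the form
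$\delta=\alpha+\beta-t$ with $t\ge0$. Let $\Pi_t(\alpha,\beta)$ be the space of
polynomials of degree at most $t$ which vanish at the points
\begin{equation}\label{Eqn:Roots}
\kappa_\delta+j\quad\big(0\le j<t-\min(a',b)\big),\qquad
-\kappa_\delta-j\quad\big(0\le j<t-\min(a,b')\big).
\end{equation}
If $t\le|\alpha|$ and $t\le|\beta|$, then there are no vanishing conditions.

\begin{proposition}\label{Prp:Pi}
There is a linear isomorphism $\phi\mapsto\xi_\phi$ from $\Pi_t(\alpha,\beta)$
to $\Hom_G(V_\delta,V_\alpha\otimes V_\beta)$ with the following property. If
$\xi_\phi(v)=\sum_if_i\otimes g_i$, then
\begin{equation}\label{Eqn:xi}
\sum_if_ig_i=\phi(y)v,\qquad \sum_ig_if_i=(-1)^t\phi(-y)v
\end{equation}
in $\WW$, while $\sum_if_ig_i=\phi_t\sh^tv$ in $\cS$.
\end{proposition}

\begin{proof}
Composing an equivariant map $\xi$ with multiplication in $\WW$ gives a
polynomial $\phi$ of degree at most $t$. For $p=3$ the function $w$ separates
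tables. So by Lemma \ref{Lem:Wick} every equivariant map
$V_\alpha\otimes V_\beta\to V_\delta$ factors through multiplication, and
$\xi\mapsto\phi$ is injective.

Let $\WW$ act on $S(W)$ by multiplication and differentiation, so that
$H=i+n/2$ on $S^iW$. The module $V_\delta$ acts non-trivially on $S^iW$ when
$i=b+b'-t+j$ with $j\ge0$, and there $\phi(y)v$ acts as
$\phi(\kappa_\delta+j)v$. On the other hand $V_\alpha V_\beta$ kills $S^iW$
when $i<b+b'-\min(a',b)$. This gives the first set of roots, and the action on
$S(W^*)$ gives the second.

Finally, tables correspond to solutions of $e_{12}+e_{21}=t$ with
$0\le e_{12}\le\min(a,b')$ and $0\le e_{21}\le\min(a',b)$. Their number is
$\dim\Pi_t(\alpha,\beta)$, so $\xi\mapsto\phi$ is onto. The other two formulae
follow by applying $\tau$ and by taking symbols.
\end{proof}

Let $L$ be a higher-spin algebra, $m\in M_\alpha$ and $m'\in M_\beta$. For
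$\phi\in\Pi_t(\alpha,\beta)$ define
$\mu_t(m,m';\phi)\in M_{\alpha+\beta-t}$ by
\[
\sum_i[f_i\otimes m,g_i\otimes m']=v\otimes\mu_t(m,m';\phi).
\]
These \emph{structure maps} determine the bracket, because the other
constituents of $V_\alpha\otimes V_\beta$ do not occur in $L$. We also write
\[
m_t(\phi)=\mu_t(m,\cdot\,;\phi)\colon M_\gamma\to M_{\alpha+\gamma-t}.
\]
Let $\iota\in M_{1,1}$ represent the inclusion of $\g$. By \eqref{Eqn:xi},
\begin{equation}\label{Eqn:iota}
\iota_1(1)=2\quad\text{on $M_\gamma$ whenever $|\gamma|\ge1$}.
\end{equation}
Put $L_\alpha=V_\alpha\otimes M_\alpha$, and let $L_{\ge r}$ be the sum of the
$L_\alpha$ with $|\alpha|\ge r$. It has finite codimension. Since
$\Pi_t(\alpha,\gamma)=0$ for $t>a+b$, we have
\begin{equation}\label{Eqn:Band}
[L_\alpha,L_{\ge r+a+b}]\subset L_{\ge r}.
\end{equation}

\section{The Jacobi Identity}\label{Sec:Jac}

In this section we solve the Jacobi identity when one argument has large level.
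The result says that, apart from a term involving only the leading coefficients
of the polynomials, it follows from associativity of $\WW$.

\begin{theorem}\label{Thm:Jac}
Let $m\in M_\alpha$ and $m'\in M_\beta$ with $|\alpha|,|\beta|\ge1$, and let
$|\gamma|\ge a+b+a'+b'$. There are linear maps
$P_t,Q_t,R_t\colon\C[y]\to\Hom(M_\gamma,M_{\alpha+\beta+\gamma-t})$ such that,
on $M_\gamma$,
\begin{align}
\mu_{t_1}(m,m';\phi)_{t_2}(\psi)
&=P_t\big(\phi(y+\tfrac{q_\gamma}2)\psi(y)\big)
-(-1)^{t_1}Q_t\big(\phi(-y-\tfrac{q_\gamma}2)\psi(y)\big),\label{Eqn:s}\\
m_{t_1}(\phi)\,m'_{t_2}(\psi)
&=P_t\big(\phi(y)\psi(y-\tfrac{q_\alpha}2)\big)
+(-1)^{t_2}R_t\big(\phi(y)\psi(-y+\tfrac{q_\alpha}2)\big),\label{Eqn:t}
\end{align}
whenever $t=t_1+t_2$, the left side is defined, and $\deg\phi+\deg\psi<t$.
Formula \eqref{Eqn:t} also holds with $(m,\alpha)$ and $(m',\beta)$
interchanged, with $Q_t$ in place of $P_t$ and another map in place of $R_t$.
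\end{theorem}

\begin{proof}
Put $\delta=\alpha+\beta+\gamma-t$. Fix a basis vector $m''$ of $M_\gamma$ and
a coordinate on $M_\delta$. Write $x_1=f_1\otimes m$, $x_2=f_2\otimes m'$ and
$x_3=f_3\otimes m''$. The $\delta$-components of
\[
[[x_1,x_2],x_3],\qquad[x_1,[x_2,x_3]],\qquad[x_2,[x_1,x_3]]
\]
are invariant forms on
$V_\alpha\otimes V_\beta\otimes V_\gamma\otimes V_\delta^*$. Their weights
$X,Y,Y'$ satisfy $X=Y-Y'$.

A table is determined by its entries
\[
(i,j,u,v,u',v')=(e_{12},e_{21},e_{13},e_{31},e_{23},e_{32}),
\]
which have sum $t$. As $|\gamma|$ is large, the only other constraints are
$u+i\le a$, $v+j\le b$, $u'+j\le a'$ and $v'+i\le b'$. By Lemma
\ref{Lem:Channel}, the Jacobi identity reads
\begin{equation}\label{Eqn:Pex}
X_{ij}(v+v')=Y(u+i,v+j,u',v')-Y'(u,v,u'+j,v'+i).
\end{equation}
Here $Y$ and $Y'$ are functions on the set of integer points of
$[0,a]\times[0,b]\times[0,a']\times[0,b']$ with coordinate sum $t$. We claim
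that every solution $(X,Y,Y')$ is a sum of solutions which, as functions on
tables, have the forms
\begin{equation}\label{Eqn:Sol}
\begin{gathered}
P(j+v+v')\,(1,1,0),\qquad Q(i+v+v')\,(-1,0,1),\qquad R(j+v+u')\,(0,1,1),\\
c\,(i+j,\;t-u'-v',\;u+v),
\end{gathered}
\end{equation}
where $P,Q,R$ are functions of one variable and $c$ is a constant.

Subtracting a solution of the second form, we may assume $X_{00}=0$. Then $Y$
and $Y'$ are the same function of four variables. Let
$\epsilon_1,\dots,\epsilon_4$ be the unit vectors. For $p=(u,v,u',v')$ with sum
$t-1$, equation \eqref{Eqn:Pex} gives
\[
Y(p+\epsilon_1)-Y(p+\epsilon_4)=X_{10}(v+v'),\qquad
Y(p+\epsilon_2)-Y(p+\epsilon_3)=X_{01}(v+v').
\]
Both $X_{10}(d)$ and $X_{01}(d)$ are defined exactly when $0\le d<b+b'$ and
$0\le t-1-d<a+a'$. Suppose that $d$ and $d+1$ lie in this interval. Then there
is a point $p$ with sum $t-2$ and $v+v'=d$, all of whose coordinates are below
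their upper bounds. Passing from $p+\epsilon_1+\epsilon_3$ to
$p+\epsilon_2+\epsilon_4$ in the two possible orders gives
\[
-X_{10}(d)+X_{01}(d+1)=X_{01}(d)-X_{10}(d+1).
\]
So $X_{10}+X_{01}$ is constant, and we make it zero by subtracting a solution
of the fourth form. Next we subtract solutions of the first two forms, with
$P=Q$ and $P(d+1)-P(d)=X_{01}(d)$. This leaves $X_{00}=X_{10}=X_{01}=0$. Now
$Y$ is unchanged by the steps $\epsilon_1-\epsilon_4$ and
$\epsilon_2-\epsilon_3$, so it depends only on the sum of its middle two
arguments. What remains is of the third form, and the claim is proved.

Up to additive constants, the arguments of $P,Q,R$ in \eqref{Eqn:Sol} are the
functions $w$ for the orders $1234$, $2134$ and $1324$. Apply Lemma
\ref{Lem:Wick}. Apart from the fourth solution, the three double brackets are
\[
P(f_1f_2f_3)-Q(f_2f_1f_3),\quad P(f_1f_2f_3)+R(f_1f_3f_2),\quad
Q(f_2f_1f_3)+R(f_1f_3f_2),
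\]
where $P,Q,R$ now denote equivariant maps $\WW\to V_\delta$. Such a map is the
same as a linear functional on $\C[y]$. Using $\tau$, we can also write
$R(f_1f_3f_2)$ as a function of $f_2f_3f_1$. We evaluate the first bracket on
$(\xi_\phi\otimes1)\xi_\psi$, and the other two on
$(1\otimes\xi_\psi)\xi_\phi$ with the factors in the corresponding order. By
\eqref{Eqn:Shift} and \eqref{Eqn:xi}, this gives the stated formulae.

It remains to see that the fourth solution contributes nothing. Let
$\int\colon\cS\to\C$ be the sum over all matchings. The weights $1$ and
$e_{12}+e_{21}$ belong to the forms $\int f_1f_2f_3f_4$ and
$\int\Delta(f_1f_2)f_3f_4$, with products taken in $\cS$. For trace-free $v$,
the element $\Delta(\sh^{t_1}v)$ is a multiple of $\sh^{t_1-1}v$. So by the
last formula of Proposition \ref{Prp:Pi}, both forms are multiples of
$\phi_{t_1}\psi_{t_2}=0$ on $(\xi_\phi\otimes1)\xi_\psi$. The same argument
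applies to the other two brackets.
\end{proof}

Adding two instances of \eqref{Eqn:t} removes $R_t$. If $t=t_1+t_2+1$,
$\deg\phi\le t_1<|\alpha|$ and $\deg\psi\le t_2<|\beta|$, then
\begin{equation}\label{Eqn:P}
2P_t\big(\phi(y)\psi(y-\tfrac{q_\alpha}2)\big)
=m_{t_1+1}(\phi)\,m'_{t_2}(\psi)+m_{t_1}(\phi)\,m'_{t_2+1}(\psi).
\end{equation}
This determines $P_t$ on all polynomials of degree less than $t$. Interchanging
$m$ and $m'$ gives $Q_t$.

\section{Existence}\label{Sec:Ex}

In this section we compute the structure maps of the algebras in Theorem
\ref{Thm:Main} and prove that they are simple.

Let $y$ act on $\End F$ by $y(A)=\frac12(xA+Ax)$. The element
$H\otimes1-1\otimes x$ in \eqref{Eqn:A} is central, and multiplication by it is
$y\otimes1-1\otimes y$. So $\cA(F,x)$ has multiplicity spaces
$M_\alpha=(\End F)_{q_\alpha}$, and by \eqref{Eqn:xi}
\begin{equation}\label{Eqn:muA}
\mu_t(A,A';\phi)=\phi(y)(AA')-(-1)^t\phi(-y)(A'A).
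\end{equation}
If $x^*=-x$, then $\tau\otimes*$ descends to an anti-involution of $\cA(F,x)$.
Its skew part $\cA(F,x,*)$ has multiplicity spaces
\[
M_{a,b}=\{A\in(\End F)_{a-b}:A^*=(-1)^{b+1}A\}.
\]

In $\cA(\C,\lambda)/\C$ use $\lambda^{1-a}$ as a basis of $M_{a,a}$, and let
$\lambda\to\infty$. The commutator tends to the Poisson bracket on the variety
of rank one projections of $W$, which is $SL_n/GL_{n-1}$. So $\hs(\infty)$ has
$M_{a,a}=\C$ for $a\ge1$ and no other components, and \eqref{Eqn:muA} gives
\begin{equation}\label{Eqn:muP}
\mu_t(1,1;\phi)=2\phi_{t-1}.
\end{equation}

\begin{lemma}\label{Lem:Ideal}
Let $K$ be $\cA(F,x)$ or $\cA(F,x,*)$. Let $I\subset K$ be a subspace with
$[K',I]\subset I$ and $I\not\subset K_{0,0}$. Then $I\supset K_{\ge r}$ for
some $r$. If \eqref{Eqn:WW} holds, then $I\supset K'$.
\end{lemma}

\begin{proof}
Write $I=\bigoplus V_\gamma\otimes I_\gamma$. The identity of $F$ lies in
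$M_{3,3}$, so
\begin{equation}\label{Eqn:Three}
\big(\phi(y)-(-1)^t\phi(-y)\big)I_\gamma\subset I_{\gamma+3-t}
\qquad\text{for }\phi\in\Pi_t((3,3),\gamma).
\end{equation}
Let $\gamma\ne(0,0)$ and $t=1$. Then \eqref{Eqn:Roots} prescribes at most one
root, and it is nonzero. So we may take $\phi(0)\ne0$, which gives
$I_\gamma\subset I_{\gamma+2}$.

Hence at large levels $I_{a,b}$ depends only on the charge and on the parity of
$b$. Let $I^+$ and $I^-$ be the sums of these spaces over all charges, for odd
and for even $b$. Taking $\phi=1$ and $t=0,1$ in \eqref{Eqn:muA} shows that
$I^++I^-$ is stable under commutators and anticommutators with $\End F$. So it
equals $\End F$. For $\cA(F,x,*)$ this proves the first claim. For $\cA(F,x)$
we also use $1\in M_{2,2}$ with $t=1$, which gives $I^+=I^-$.

Now let $\gamma=(a,b)\ne(0,0)$, and put
\begin{equation}\label{Eqn:pi}
\pi_\gamma=(y^2-\kappa_\gamma^2)\big(y^2-(\kappa_\gamma+1)^2\big).
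\end{equation}
By \eqref{Eqn:Roots}, the space $\Pi_5((3,3),\gamma+2)$ contains a polynomial
$\pi_\gamma\ell$ with $\deg\ell\le1$ and $\ell(0)\ne0$. So \eqref{Eqn:Three}
gives $\pi_\gamma(y)I_{\gamma+2}\subset I_\gamma$. The eigenvalues of $y$ on
$(\End F)_{a-b}$ are the numbers $\frac12(\lambda+\lambda')$, where
$\lambda,\lambda'$ are eigenvalues of $x$ with $\lambda-\lambda'=a-b$. Such a
number is a root of $\pi_\gamma$ only if
\[
\{\lambda,\lambda'\}=\pm\{\tfrac n2+a+j,\ \tfrac n2+b+j\},\qquad j\in\{0,1\},
\]
and \eqref{Eqn:WW} excludes this. So $\pi_\gamma(y)$ is invertible on
$M_{\gamma+2}=M_\gamma$, and descending induction gives $I_\gamma=M_\gamma$.
\end{proof}

For any higher-spin algebra $K$, an ideal $I$ of $K'$ contained in $K_{0,0}$ is
central in $K'$. Indeed $[I,K_\alpha]\subset I\cap K_\alpha=0$ for
$\alpha\ne(0,0)$.

\begin{theorem}\label{Thm:Ex}
The algebra $\hs(\infty)$ is simple. If \eqref{Eqn:WW} holds, then so are
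$\hs(F,x)$ and $\hs(F,x,*)$.
\end{theorem}

\begin{proof}
The second statement follows from Lemma \ref{Lem:Ideal} and the preceding
remark. For the first, apply \eqref{Eqn:muP} with first argument in $M_{2,2}$.
The choice $t=1$, $\phi=1$ maps level $j\ge1$ onto level $j+1$. The choice
$t=3$, $\phi=y^2-(j-1+n/2)^2$ maps level $j\ge2$ onto level $j-1$.
\end{proof}

\section{Finite-Dimensional Algebras and Cartan Types}\label{Sec:Fin}

In this section we prove Theorem \ref{Thm:MainFin}. We then show that every
other simple higher-spin algebra is spanned by brackets of elements of
arbitrarily large level.

Call a $\g$-module \emph{admissible} if it is a sum of modules $V_\alpha$. This
means that each of its highest weights $\lambda$ has coordinate $\lambda_i=0$
at the \emph{interior} nodes $2\le i\le n-2$ of the Dynkin diagram.

\begin{lemma}\label{Lem:E}
Let $E$ be a non-trivial finite-dimensional $\g$-module.
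\begin{enumerate}[\rm(a)]
\item $\mathfrak{sl}(E)$ is admissible if and only if $E$ or $E^*$ is a sum of
modules $S^iW$.
\item If $E\cong E^*$, then $S^2E$ is admissible if and only if $E$ is the sum
of $W\oplus W^*$ and a trivial module.
\item $\Lambda^2E$ is admissible only if $n=4$ and $E=\Lambda^2W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta_i$ be the simple roots. The tensor product of irreducible
modules with highest weights $\lambda,\lambda'$ has a constituent
$\lambda+\lambda'-j\vartheta_i$ for each $0\le j\le\min(\lambda_i,\lambda_i')$.
In a tensor square this constituent is symmetric for even $j$ and skew for odd
$j$. Subtracting $\vartheta_i$ raises the coordinates at the neighbours of $i$.

In (a) and (b), taking $j=0$ shows that $E$ is admissible. In (a), if $E$
contained $V_{a,b}$ and $V_{a',b'}$ (possibly the same summand) with $a,b'>0$,
then $i=j=1$ would give an inadmissible constituent of
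$V_{a,b}\otimes V_{a',b'}^*$. In (b), taking $j=2$ shows that $a,b\le1$ for
every summand. Taking $j=1$ shows that at most one summand has $a>0$ and at
most one has $b>0$. The summand $\g$ is excluded because $S^2\g$ contains the
trace-free part of $\Lambda^2W\otimes\Lambda^2W^*$. The converses are clear.

In (c), let $\lambda$ be a highest weight of $E$ with $\lambda_i>0$. Since
$2\lambda-\vartheta_i$ is admissible, the node $i$ has no interior neighbour.
So $n=4$ and $i=2$, and then $\lambda_2=1$. Any further summand, of highest
weight $\lambda'$, would give the inadmissible constituent $\lambda+\lambda'$.
\end{proof}

\begin{theorem}\label{Thm:Fin}
The finite-dimensional simple higher-spin algebras are those listed in Theorem
\ref{Thm:MainFin}.
\end{theorem}

\begin{proof}
For classical $L$, apply Lemma \ref{Lem:E} to the defining representation. Case
(c) gives $L=\g=\mathfrak{sl}(W)$.

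An exceptional simple Lie algebra has, up to scale, no quartic invariant other
than the square of the Killing form. So for $X\in\g$ the trace of
$(\operatorname{ad}X)^4$ on $L$ would be a multiple of $(\tr X^2)^2$. But
\[
\sum_{a,b}\tr_{V_{a,b}}(e^X)\,u^av^b
=(1-uv)\exp\sum_{j\ge1}\frac{u^j\tr e^{jX}+v^j\tr e^{-jX}}j .
\]
The polynomials $\tr X^4$ and $(\tr X^2)^2$ are independent for $n\ge4$. In the
part of degree four in $X$, the coefficient of $\tr X^4$ is
\[
\frac1{24}\sum_{j\ge1}j^3(u^j+v^j)\sum_{a,b}\dim V_{a,b}\,u^av^b .
\]
So every non-trivial $V_{a,b}$ contributes a positive multiple of $\tr X^4$, a
contradiction.
\end{proof}

We will need Cartan's classification in the following form; see
\cite{Guillemin,Rudakov} and \cite[Section 6]{BDK}. An infinite-dimensional
linearly compact complex Lie algebra without non-trivial closed ideals is one
of the algebras $W_N,S_N,H_N,K_N$ of formal vector fields. Its standard
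filtration $(\mathcal F_j)$ is preserved by all continuous automorphisms. The
subalgebra $\mathcal F_0$ is its own normaliser, and $\mathcal F_1$ is
pronilpotent. Put $E=\operatorname{gr}_{-1}$. Up to a centre,
$\operatorname{gr}_0$ is $\mathfrak{sl}(E)$ or $\mathfrak{sp}(E)$. For $j\ge1$
the space $\operatorname{gr}_j$ contains the trace-free part of
$S^{j+1}E^*\otimes E$ in the first case, and $S^{j+2}E^*$ in the second.

\begin{proposition}\label{Prp:Gen}
If $L$ is an infinite-dimensional simple higher-spin algebra, then
$L=[L_{\ge r},L_{\ge r}]$ for every $r$.
\end{proposition}

\begin{proof}
By \eqref{Eqn:Band}, $\bigcap_r[L_{\ge r},L_{\ge r}]$ is an ideal. Suppose that
it is zero. Each $L_\delta$ is finite-dimensional, so
$[L_{\ge r},L_{\ge r}]$ has no $\delta$-component for large $r$. With
\eqref{Eqn:Band}, it follows that only finitely many brackets
$[L_\alpha,L_\beta]$ have a $\delta$-component. So the bracket extends
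continuously to $\hat L=\prod_\alpha L_\alpha$. A closed ideal of $\hat L$ is a
$\g$-submodule, and is therefore the closure of its intersection with $L$.
Hence $\hat L$ is one of Cartan's algebras.

The group $G$ preserves the filtration. So $\g$ lies in $\mathcal F_0$ and
embeds in $\operatorname{gr}_0$. All the spaces $\operatorname{gr}_j$ are
admissible, with uniformly bounded charges. By Lemma \ref{Lem:E} applied to
$\operatorname{gr}_0$, the module $E$ has a summand of nonzero charge. But then
the charges in $\operatorname{gr}_j$ are unbounded as $j\to\infty$, a
contradiction.
\end{proof}

\section{Uniqueness}\label{Sec:Uni}

In this section $L$ is an infinite-dimensional simple higher-spin algebra, with
charges bounded in absolute value by the integer $q_0$. We fix
\[
r=q_0+9,\qquad k=2r+1,\qquad
\Psi(y)=\prod_{i=1}^r\big(y^2-(\tfrac n2+i)^2\big).
\]
An identity between operators on $M_\gamma$ is asserted for all $\gamma$ of
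sufficiently large level. The bound may depend on the elements that appear in
the identity.

\subsection{Shift operators}

We first write the identity operator using a single generator of high spin.

\begin{lemma}\label{Lem:sigma}
There is $\sigma\in M_{k,k}$ such that
$\sigma_k\big(\Psi(y+q_\gamma/2)\big)=1$ on $M_\gamma$.
\end{lemma}

\begin{proof}
By Proposition \ref{Prp:Gen}, $\iota$ is a finite sum of elements
$\mu_t(m,m';\phi)$ with $m,m'$ of level at least $k$. In each of them
$t=a+a'-1=b+b'-1$. So both lists in \eqref{Eqn:Roots} have at least $k-1$
terms, and they start at $\pm(n/2+1)$. Replacing $t$ by $t-k+1$ removes exactly
the first $k-1$ terms of each list. As $\deg\Psi=k-1$, it follows that
$\phi/\Psi\in\Pi_{t-k+1}(\alpha,\beta)$. Put
\[
\sigma=\tfrac12\sum\mu_{t-k+1}(m,m';\phi/\Psi).
\]
The polynomial $\Psi$ and the number $k-1$ are even. So \eqref{Eqn:s} gives the
same expression for $2\sigma_k(\Psi(y+q_\gamma/2))$ as for $\iota_1(1)$. Now
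use \eqref{Eqn:iota}.
\end{proof}

For a charge $q$ with $|q|\le q_0$, put
\[
\nu=\tfrac n2+1+\tfrac{|q|}2,\qquad\omega=y^2-\nu^2,\qquad
\eta=\Psi(y+q/2)/\omega .
\]
Then $\eta$ is a polynomial of degree $k-3$. Let $\gamma$ have charge $q$. We
consider pairs $(p,l)$ of two kinds. Either $l\in\{0,1,2\}$, $\deg p\le2-l$ and
$p(-y)=(-1)^lp(y)$, or else $l=-2$ and $p=\pi_{\gamma-2}$ as in
\eqref{Eqn:pi}. For such a pair define
\[
\langle p\rangle_l=\sigma_{k-l}(p\eta)\colon M_\gamma\to M_{\gamma+l}.
\]
Lemma \ref{Lem:sigma} says that $\langle\omega\rangle_0=1$. We write
\[
z=\langle1\rangle_0,\qquad T=\langle y\rangle_1,\qquad
S=\langle1\rangle_2,\qquad S^-=\langle\pi_{\gamma-2}\rangle_{-2}.
\]

\begin{lemma}\label{Lem:Shift}
\leavevmode
\begin{enumerate}[\rm(a)]
\item The operator $z$ commutes with $T,S,S^-$. Also $TS=ST$ and
$T^2=(1+\nu^2z)S$. Both $S^-S$ on $M_\gamma$ and $SS^-$ on $M_{\gamma+2}$ equal
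\[
\big(1+(\nu^2-\kappa_\gamma^2)z\big)\big(1+(\nu^2-(\kappa_\gamma+1)^2)z\big).
\]
\item Let $m\in M_\alpha$, $3\le t\le|\alpha|$, $\deg\phi\le t-2$ and $l\ge0$.
Write $p^\flat(y)=p(y-q_\alpha/2)$. Then
\begin{equation}\label{Eqn:Mult}
\langle p\rangle_l\,m_t(\omega\phi)=m_{t-l}(p\phi),\qquad
m_t(\omega^\flat\phi)\,\langle p\rangle_l=m_{t-l}(p^\flat\phi).
\end{equation}
In each formula $\omega$ belongs to the charge on which $\langle p\rangle_l$
acts.
\item For $3\le t\le|\alpha|$ and $\deg\phi\le t$, the operator $m_t(\phi)$
preserves $\ker z^j$ and $\operatorname{im}z^j$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\deg(p\eta)<k-l$, formula \eqref{Eqn:t} applies to every product of two
operators with a factor $\langle p\rangle_l$. For the pair $(\sigma,\sigma)$ it
gives
\[
\langle p\rangle_l\langle p'\rangle_{l'}
=P_{2k-l-l'}(pp'\eta^2)+(-1)^kR_{2k-l-l'}\big(pp'\eta(y)\eta(-y)\big).
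\]
This depends only on $pp'$ and $l+l'$. As $\langle y^2\rangle_0=1+\nu^2z$, part
(a) follows.

For the pair $(\sigma,m)$, it shows that both
$\langle p\rangle_l\,m_t(\omega\phi)$ and
$\langle\omega\rangle_0\,m_{t-l}(p\phi)$ equal
\[
P_{k+t-l}(p\omega\eta\phi)+(-1)^tR_{k+t-l}\big(p\omega\eta\,\phi(-y)\big).
\]
This is the first formula in (b). The second follows in the same way from the
pair $(m,\sigma)$, by comparing its left side with
$m_{t-l}(p^\flat\phi)\langle\omega\rangle_0$.

For (c), let $\mathcal X$ be the span of the operators $z^im_t(\phi)z^j$ with
$\deg\phi\le t$. Define $\mathcal X'$ in the same way with $\deg\phi\le t-2$.
Divide $\phi$ by $\omega$ or by $\omega^\flat$. The remainder has degree at
most $1\le t-2$, so \eqref{Eqn:Mult} with $(p,l)=(1,0)$ gives
$z\mathcal X=\mathcal X'=\mathcal Xz$. Hence $z^j\mathcal X=\mathcal Xz^j$ for
all $j$, which proves (c).
\end{proof}

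Fix a level beyond which Lemma \ref{Lem:sigma} and Lemma \ref{Lem:Shift}(a)
hold. The relevant types beyond it form finitely many \emph{chains}
$\gamma,\gamma+2,\gamma+4,\dots$. Let $M_\gamma^\zeta$ be the generalised
$\zeta$-eigenspace of $z$. By Lemma \ref{Lem:Shift}(a), the map
$S\colon M_\gamma^\zeta\to M^\zeta_{\gamma+2}$ is bijective unless
\[
\zeta\ne0\quad\text{and}\quad
\zeta^{-1}+\nu^2\in\{\kappa_\gamma^2,(\kappa_\gamma+1)^2\}.
\]
For a given $\zeta$ this happens at no more than one step of each chain. For
$\zeta\ne0$, take the direct limit of the spaces $M_\gamma^\zeta$ along a chain
under the maps $z^{-1}S$. This limit is finite-dimensional. Let $\tilde F$ be
the direct sum of these limits over all chains and all $\zeta\ne0$.

\begin{lemma}\label{Lem:Alt}
Either $\tilde F\ne0$, or $z$ has a nonzero kernel on every term of some chain.
\end{lemma}

\begin{proof}
Suppose not. Then $M_\gamma^0=0$ on all chains. If $M_\gamma^\zeta\ne0$, then
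the exceptional step for $\zeta$ occurs at or after $\gamma$, because the limit
is zero. So $\zeta$ already occurs in the first term of the chain. There are
therefore finitely many such $\zeta$, and each of them eventually disappears.
This makes $L$ finite-dimensional.
\end{proof}

\subsection{The associative case}

Let $K$ be a higher-spin algebra. We say that $L$ \emph{covers} $K$ if, for
some $r'$, there are surjections $\rho$ from $M_\gamma$ to the corresponding
multiplicity space of $K$, for all $|\gamma|\ge r'$, such that
\[
\rho\big(\mu_t(m,m';\phi)\big)=\mu_t\big(\rho(m),\rho(m');\phi\big)
\]
whenever all three levels are at least $r'$.

We will use the following estimate twice. If $m\in M_\alpha$ and
$m'\in M_\beta$ are nonzero, then $|\alpha+\beta|\le|\alpha|+|\beta|+q_0$. So
\begin{equation}\label{Eqn:Room}
|\alpha+\beta-t_1|\ge r\quad\text{implies}\quad t_1+8<|\alpha|+|\beta|.
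\end{equation}

\begin{proposition}\label{Prp:Ass}
If $\tilde F\ne0$, then $L$ covers some $\cA(F,x)$ or $\cA(F,x,*)$.
\end{proposition}

\begin{proof}
\emph{Step 1: operators on $\tilde F$.} Let $\sq$ be the charge operator, and
let $\theta$ act as $(-1)^b$ on the chain through $(a,b)$. The operator
$\sy=z^{-1}T$ acts on $\tilde F$. It commutes with $\sq$, anticommutes with
$\theta$, and satisfies $\sy^2=z^{-1}+\nu^2$.

Let $m\in M_\alpha$ with $|\alpha|\ge r$, and let $3\le t\le|\alpha|$. By Lemma
\ref{Lem:Shift}(c), the operators $m_t(\phi)$ preserve the subspaces on which
$z$ is invertible. There, for $\deg\phi\le t-2$, formula \eqref{Eqn:Mult} with
$l=0,2$ gives
\[
m_t(\omega\phi)=z^{-1}m_t(\phi),\qquad
z^{-1}S\,m_t(\phi)=m_{t-2}(\phi)=m_t(\phi)\,z^{-1}S.
\]
So all the $m_t(\phi)$ with $\deg\phi\le t$ act on $\tilde F$. On $\tilde F$,
for $\deg\phi\le t-2$, we obtain from \eqref{Eqn:Mult}
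\begin{gather*}
m_t(y^2\phi)=\sy^2m_t(\phi),\qquad m_{t-2}(\phi)=m_t(\phi),\\
m_{t-1}(y\phi)=\sy\,m_t(\phi),\qquad
m_{t-1}\big((y-\tfrac{q_\alpha}2)\phi\big)=m_t(\phi)\,\sy.
\end{gather*}
Put $\rho(m)=\frac12(m_3(1)+m_4(1))$. Since
$\theta m_t(\phi)\theta=(-1)^{b-t}m_t(\phi)$, these relations give
\begin{equation}\label{Eqn:mrho}
m_t(\phi)=\phi(\sy)\rho(m)+(-1)^{b-t}\theta\,\phi(\sy)\rho(m)\,\theta,\qquad
[\sy,\rho(m)]=\tfrac{q_\alpha}2\rho(m),
\end{equation}
first for $\phi=1$ and $\phi=y$, and then for all $\phi$ of degree at most $t$.

\emph{Step 2: the structure maps.} Let also $m'\in M_\beta$ with
$|\beta|\ge r$. Substitute \eqref{Eqn:mrho} into \eqref{Eqn:P}. For
$7\le t<|\alpha|+|\beta|$ and $\deg\Phi<t$, this shows that $P_t(\Phi)$ induces
\[
\Phi(\sy)\rho(m)\rho(m')
+(-1)^{b+b'-t}\theta\,\Phi(\sy)\rho(m)\rho(m')\,\theta .
\]
The same holds for $Q_t$ with $m$ and $m'$ interchanged.

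Put $x=\sy+\sq/2$, so that $[x,\rho(m)]=q_\alpha\rho(m)$. Write
$y(A)=\frac12(xA+Ax)$ as before. If $A$ is $\rho(m)\rho(m')$ or
$\rho(m')\rho(m)$, then $\phi(y)(A)=\phi(\sy+q_\gamma/2)A$ on vectors of charge
$q_\gamma$. Now suppose that $\mu_{t_1}(m,m';\phi)$ has level at least $r$.
Average \eqref{Eqn:s} over $t_2=7,8$ with $\psi=1$. By \eqref{Eqn:Room} the
formulae for $P_t$ and $Q_t$ apply, and the terms conjugated by $\theta$
cancel. We obtain
\begin{equation}\label{Eqn:Hom}
\rho\big(\mu_{t_1}(m,m';\phi)\big)
=\phi(y)\big(\rho(m)\rho(m')\big)-(-1)^{t_1}\phi(-y)\big(\rho(m')\rho(m)\big).
\end{equation}

\emph{Step 3: the space $F$.} By Lemma \ref{Lem:sigma} and \eqref{Eqn:mrho},
\[
1=\Psi(x)\rho(\sigma)+\theta\,\Psi(x)\rho(\sigma)\,\theta .
\]
Take the trace on a nonzero joint generalised eigenspace of $\sq$ and $z$. As
$x$ commutes with $\rho(\sigma)$, we see that $\rho(\sigma)$ has a nonzero
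eigenvalue.

The operator $x-\sq$ commutes with $x$, $\sq$ and every $\rho(m)$. Its
generalised eigenspaces span $\tilde F$, and they are finite-dimensional
because there are finitely many charges. So $\tilde F$ has a finite-dimensional
subquotient $F$, irreducible under $x$, $\sq$ and the $\rho(m)$, on which
$\rho(\sigma)$ is not nilpotent. On $F$ the operator $x-\sq$ is a scalar. So
$x$ is diagonalisable with eigenvalues differing by integers. By Burnside's
theorem, $x$ and the $\rho(m)$ generate the unital algebra $\End F$. From now
on $\rho$ takes values in $\End F$, and \eqref{Eqn:Hom} still holds.

\emph{Step 4: the image.} Put $N_\gamma=\rho(M_\gamma)$. For $m\in M_\gamma$ of
large level and $l\ge0$, formula \eqref{Eqn:Hom} gives
\[
\rho(\langle p\rangle_lm)=p(y)\rho(zm).
\]
Taking $p=\omega$ gives $N_\gamma=\omega(y)\rho(zM_\gamma)$. By comparing
dimensions, $\rho(zM_\gamma)=N_\gamma$. Taking $l=2$ and $l=1$ now gives
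\[
N_\gamma\subset N_{\gamma+2},\qquad y(N_\gamma)\subset N_{\gamma+1}.
\]
So at large levels $N_{a,b}$ depends only on the charge and on the parity of
$b$. Let $N^+$ and $N^-$ be the sums over all charges, for odd and for even
$b$. By \eqref{Eqn:Hom} with $\phi=1$ and $t_1=0,1$,
\begin{equation}\label{Eqn:N}
AA'-A'A\in N^{-\epsilon\epsilon'},\quad AA'+A'A\in N^{\epsilon\epsilon'}
\qquad(A\in N^\epsilon,\ A'\in N^{\epsilon'}).
\end{equation}
For the same reason $N^++N^-$ is stable under left and right multiplication by
every $\rho(m)$, and it contains all high powers of $\rho(\sigma)$. It is
graded and stable under $y$, so it is stable under left and right
multiplication by $x$. Hence $N^++N^-=\End F$.

By \eqref{Eqn:N}, $N^+\cap N^-$ is an ideal of $\End F$. If it is everything,
then $L$ covers $\cA(F,x)$. If it is zero, let $*$ be $\pm1$ on $N^\pm$. By
\eqref{Eqn:N} this is an anti-involution, so it is the adjoint for a symmetric
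or skew form. Moreover $x=y(1)\in N^-$. In this case $L$ covers $\cA(F,x,*)$.
\end{proof}

\subsection{The Poisson case}

\begin{proposition}\label{Prp:Poi}
If $z$ has a nonzero kernel on some chain, then $L$ covers $\hs(\infty)$.
\end{proposition}

\begin{proof}
On $\ker z$ we have $T^2=S$, and $S$ is bijective. So $T$ identifies the
kernels of $z$ at all large levels of a given charge. Let $F$ be the direct sum
of these spaces over the charges. It is nonzero and finite-dimensional.

Let $m\in M_\alpha$ with $|\alpha|\ge r$, and let $3\le t\le|\alpha|$. By Lemma
\ref{Lem:Shift}, $m_t(\phi)$ preserves $\ker z$, and vanishes on it if
$\deg\phi\le t-2$. Put $m_t^+=m_t(y^{t-1})$ and $m_t^-=m_t(y^t)$. For $t\ge4$,
formula \eqref{Eqn:Mult} with $(p,l)=(y,1)$ gives, on $\ker z$,
\[
Tm_t^\pm=m_{t-1}^\pm,\qquad m_t^+T=m_{t-1}^+,\qquad
m_t^-T=m_{t-1}^-+\tfrac{q_\alpha}2m_{t-1}^+ .
\]
So there are $m^+,m^\circ\in\End F$ of charge $q_\alpha$, independent of $t$
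and $\gamma$, such that on the kernel of $z$ in $M_\gamma$,
\[
m_t(\phi)=\phi_t\big(m^\circ+\tfrac12q_\alpha|\gamma|\,m^+\big)+\phi_{t-1}m^+ .
\]
Let also $m'\in M_\beta$ with $|\beta|\ge r$. For $7\le t<|\alpha|+|\beta|$ and
$\deg\Phi<t$, formula \eqref{Eqn:P} gives
\[
2P_t(\Phi)=\Phi_{t-1}\big(m^\circ m'^++m^+m'^\circ+c\,m^+m'^+\big)
+\Phi_{t-2}\,m^+m'^+ .
\]
Here $c$ is a scalar depending on $t$ and $\gamma$, which is zero if
$q_\alpha=q_\beta=0$. A similar formula holds for $Q_t$.

In \eqref{Eqn:s} take $t_1=0$, $\phi=1$, $t_2=7$ and $\psi=y^5$. The left side
vanishes on $\ker z$, so $[m^+,m'^+]=0$. Next let $m''=\mu_{t_1}(m,m';\phi)$
have level at least $r$, and take $t_2=7$ and $\psi=y^6$. Using
\eqref{Eqn:Room} and one $\gamma$ of each charge, we find
\begin{equation}\label{Eqn:Plus}
2m''^+=2\phi_{t_1-1}\,m^+m'^+
+\phi_{t_1}\big([m^\circ,m'^+]+[m^+,m'^\circ]+m^+m'^+C\big).
\end{equation}
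Here $C$ is a scalar on each charge, and $C=0$ if $q_\alpha=q_\beta=0$.

Choose a joint generalised eigenspace of the commuting operators $m^+$, with
eigenvalues $2\rho(m)$. Let $\varepsilon$ be the corresponding spectral
projection. If $q_\alpha\ne0$, then $m^+$ is nilpotent. So $\rho(m)=0$ in that
case, and $\varepsilon$ preserves charge.

Multiply \eqref{Eqn:Plus} by $\varepsilon$ and take the trace. The commutators
contribute zero, because $\varepsilon$ commutes with $m^+$ and $m'^+$. If
$C\ne0$, then $m^+m'^+$ is nilpotent, and it either changes the charge or
commutes with $C$. So the last term also contributes zero. Therefore
\[
\rho\big(\mu_{t_1}(m,m';\phi)\big)=2\phi_{t_1-1}\,\rho(m)\rho(m'),
\]
in agreement with \eqref{Eqn:muP}. Finally $\sigma^+=1$ by Lemma
\ref{Lem:sigma}, so $\rho(\sigma)=\frac12$. The operator
$\sigma_{k-1}(y^{k-2})$ raises the level by one and preserves $\rho$. Hence
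$\rho$ is nonzero on $M_{j,j}$ for every $j\ge k$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{Thm:Uni}
The algebra $L$ is isomorphic to $\hs(\infty)$, or to some $\hs(F,x)$ or
$\hs(F,x,*)$ satisfying \eqref{Eqn:WW}.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem:Alt} and Propositions \ref{Prp:Ass} and \ref{Prp:Poi}, $L$
covers an algebra $K$ which is $\cA(F,x)$, $\cA(F,x,*)$ or $\hs(\infty)$.

By \eqref{Eqn:Band}, $K$ acts on
$K^\infty=\prod_\gamma K_\gamma/\bigoplus_\gamma K_\gamma$. Let $Z$ be the
kernel of this action. For odd $j$ the subspace $V_{j,j}\otimes1$ acts
non-trivially, since $\mu_1(1,A;1)=2A$. So $Z\subset K_{0,0}$, by Lemma
\ref{Lem:Ideal} or Theorem \ref{Thm:Ex}.

The maps $\rho$ give a $\g$-equivariant surjection $L^\infty\to K^\infty$. For
every large $j$, it intertwines the action of each element of $L_{\ge j}$ with
that of its image in $K_{\ge j}$. By Proposition \ref{Prp:Gen}, $L_{\ge j}$
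generates $L$. So the action of $L$ descends to $K^\infty$. It is faithful,
because $L$ is simple and $\g$ acts non-trivially. This identifies $L$,
compatibly with $\g$, with the subalgebra of $K/Z$ generated by $K_{\ge j}$,
for every large $j$.

By \eqref{Eqn:Band} this subalgebra is an ideal of $K/Z$. It contains $\g$, and
hence it contains $K_\alpha=[\g,K_\alpha]$ for all $\alpha\ne(0,0)$. So
$L\cong K'/(K'\cap Z)$. The ideal $K'\cap Z$ is central and $L$ has no centre,
so $L$ is the core of $K$.

It remains to prove \eqref{Eqn:WW} in the first two cases. Let $F_\lambda$ be
the eigenspaces of $x$. The algebra $\cA(F,x)$ acts on the finite-dimensional
space
\[
\bigoplus_{i\ge0}\big(S^iW\otimes F_{n/2+i}\big)\ \oplus\
\bigoplus_{i\ge0}\big(S^iW^*\otimes F_{-n/2-i}\big),
\]
and $K_{\ge j}$ acts as zero for large $j$. As $Z\subset K_{0,0}$, the
subalgebra of $K$ generated by $K_{\ge j}$ contains $\g$. So $\g$ acts as zero,
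and the summands with $i\ge1$ vanish.
\end{proof}

\section{Consequences in Four Dimensions}\label{Sec:App}

We first remove the assumption of simplicity in the setting of \cite{BPST}. The
condition $\dim M_{1,1}=1$ says that there is one stress tensor, or one
graviton.

\begin{corollary}\label{Cor:One}
Suppose that a higher-spin algebra $L$ has a non-degenerate invariant bilinear
form and $\dim M_{1,1}=1$. Then its core is simple. If also $M_{a,b}=0$ for
$a\ne b$, then the core is one of the following:
\begin{enumerate}[\rm(a)]
\item $\hs(\lambda)$ with $\lambda$ satisfying \eqref{Eqn:WW}, or
$\hs(\infty)$;
\item $\hs(\C,0,*)$ for a symmetric form, or $\hs(\C^2,0,*)$ for a skew form;
\item $\mathfrak{sl}(S^iW)$ with $i\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $I$ be a non-central ideal of $L'$. Then $J=I\cap L_{a,b}$ is nonzero for
some $(a,b)\ne(0,0)$. The form pairs $J=[\g,J]$ non-trivially with $L_{b,a}$.
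By invariance it pairs $[J,L_{b,a}]\subset I$ non-trivially with $\g$. So $I$
meets $L_{1,1}=\g$, and hence $I=L'$.

Now apply Theorems \ref{Thm:Main} and \ref{Thm:MainFin}. If all charges vanish,
then $x$ is a scalar, and it is zero when there is an involution. With
$N=\dim F$, the dimension of $M_{1,1}$ is $N^2$, $N(N+1)/2$ or $N(N-1)/2$ in
the linear, orthogonal and symplectic cases. In finite dimensions the charges
vanish only for $\mathfrak{sl}(S^iW\otimes\C^N)$, where $\dim M_{1,1}=N^2$.
\end{proof}

Each algebra in Theorem \ref{Thm:Main} contains $V_{j,j}\otimes1$ for all odd
$j$. So an infinite-dimensional simple higher-spin algebra has symmetric
generators of every even spin, whatever mixed-symmetry generators it has. This
is the algebraic property anticipated in \cite{AD}. It fails in finite
dimensions, as $\mathfrak{sp}(W\oplus W^*)$ shows.

Finally, let $n=4$. In the twistor description of free massless fields
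\cite{PR}, the operator $H$ is twice the helicity, up to sign. So when $x$ has
integer eigenvalues, $F$ can be read as a list of free fields, with
$\dim F_\lambda$ fields of helicity $\lambda/2$. Condition \eqref{Eqn:WW} then
says that every helicity has absolute value at most one. This is the
Weinberg--Witten bound \cite{WW} for a theory with a stress tensor. Here it
follows from the Jacobi identity and simplicity.

\end{document}
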